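\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,mathtools}
\usepackage[centering]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\lm}{\mathcal L}
\renewcommand{\hm}{\mathcal H}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\cm}{\mathcal M}
\newcommand{\cx}{\mathcal X}
\newcommand{\cg}{\mathcal G}
\newcommand{\ce}{\mathcal E}
\newcommand{\cu}{\mathcal U}
\newcommand{\ct}{\mathcal T}
\newcommand{\bA}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
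\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bq}{\mathbf q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\tq}{\tilde{\mathbf q}}
\newcommand{\balpha}{{\bm\alpha}}
\newcommand{\bbeta}{{\bm\beta}}
\newcommand{\qaq}{\quad\text{and}\quad}
\newcommand{\DD}{D_{\balpha,\bbeta}^{\bb}(\psi)}
\newcommand{\PP}{P_{\balpha,\bbeta}^{\bb}(\psi)}

\begin{document}
\title[Dirichlet non-improvable forms in prime variables]{Hausdorff measure of sets of Dirichlet non-improvable affine forms in prime variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zero-full law for the Hausdorff measure of Dirichlet non-improvable affine forms remains true, with the same series, when all variables are required to be prime. This holds in all dimensions, for all weights, and for every rational and almost every real shift. The main step is to show that a random Bohr set of volume $K$ contains no prime point with probability $O(1/K)$, once $K$ exceeds a power of the logarithm of its length. This bound is sharp, and it improves the second moment bound by the density of the primes.
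\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $m,n\ge1$ be integers. Fix weights $\alpha_1\ge\cdots\ge\alpha_m>0$ and $\beta_1\ge\cdots\ge\beta_n>0$ with $\sum\alpha_i=\sum\beta_j=1$. For a real $m\times n$ matrix $A$, we write $A_i$ for its $i$th row and $A_{*,j}$ for its $j$th column, and $\|\cdot\|_\Z$ is the distance to $\Z$. Uniform Diophantine approximation begins with the following statement.

\begin{thm}[Dirichlet, Minkowski]
For every $A$ and every $t>1$, some $\bq\in\Z^n\setminus\{0\}$ satisfies $\|A_i\bq\|_\Z\le t^{-\alpha_i}$ and $|q_j|<t^{\beta_j}$ for all $i$ and $j$.
\end{thm}

Throughout, $\psi:[1,\infty)\to(0,\infty)$ is non-increasing and tends to $0$. Given $\bb\in\R^m$, let $\DD$ be the set of $A\in[0,1]^{mn}$ for which the system
\begin{equation}\label{eq:system}
\|A_i\bq+b_i\|_\Z<\psi(t)^{\alpha_i}\quad(1\le i\le m),\qquad |q_j|<t^{\beta_j}\quad(1\le j\le n)
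\end{equation}
can be solved in $\bq\in\Z^n\setminus\{0\}$ for every large $t$. For $\bb=0$, the Lebesgue measure of this set was studied in \cite{KW18,KSY22,SY26}. The inhomogeneous theory was started by Kleinbock and Wadleigh \cite{KW19}, who proved a zero-one law for pairs $(A,\bb)$. Kim and Kim then found the Hausdorff measure of the complement.

\begin{thm}[{\cite[Theorem 1.4]{KK22}}]\label{t:KK}
Suppose that $\alpha_i=1/m$ and $\beta_j=1/n$ for all $i,j$. Let $\bb\notin\Z^m$ and $0\le s\le mn$. Then $\hm^s(\DD^c)$ equals $0$ or $\hm^s([0,1]^{mn})$ according as
\[\sum_{t=1}^\infty\frac1{\psi(t)t^2}\bigg(\frac{t^{1/n}}{\psi(t)^{1/m}}\bigg)^{mn-s}\]
converges or diverges.
\end{thm}

He \cite{He25} extended this to arbitrary weights and to dimension functions $f$ such that, for an integer $a$,
\begin{equation}\label{eq:f}
f(r)/r^{mn-a}\ \text{is non-decreasing}\qaq f(r)/r^{mn-a+1}\ \text{is non-increasing}.
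\end{equation}
Put $t_k=\inf\{t\ge1:\psi(t)\le2^{-k}\}$ and
\begin{equation}\label{eq:gamma}
\delta_k=2^{-k\alpha_1}t_k^{-\beta_a},\qquad
\gamma_k(f)=\frac{2^k}{t_k}\cdot\frac{f(\delta_k)}{\delta_k^{mn}}\prod_{j<a}t_k^{\beta_j-\beta_a}.
\end{equation}
After its terms are grouped dyadically, the series of \cite{He25} becomes $\sum_k\gamma_k(f)$. The zero-full law is proved there for $1\le a\le n-1$, under a decay assumption on $\psi$.

The purpose of this paper is to establish the same law for primes. Call $\bq\in\Z^n$ a {\em prime vector} if $|q_1|,\dots,|q_n|$ are all prime. Let $\PP$ be the set of $A\in[0,1]^{mn}$ for which \eqref{eq:system} can be solved in a prime vector for every large $t$.

In asymptotic approximation, the metric theory with prime denominators is classical \cite{DS41,Har98}, and the density of the primes appears in the criterion: a sum over all integers is replaced by a sum over primes. Much less is known about uniform approximation with restricted denominators. Adiceam \cite{Adi15} obtained a Khintchine-type theorem for arithmetic progressions, and \cite{KMWW24,HKN26} construct matrices with very good restricted uniform approximations. The proofs in \cite{KK22,He25} depend on the transference principle, which has no counterpart for primes. It turns out nevertheless that the restriction to primes leaves the criterion unchanged.

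\begin{thm}\label{t:main}
There is a constant $C_0=C_0(m,n,\bbeta)$ with the following property. Let $f$ be a dimension function that satisfies \eqref{eq:f} for some $1\le a\le n$, and suppose that
\begin{equation}\label{eq:gap}
f(r)\ge r^{mn}\big(\log(1/r)\big)^{C_0}\quad\text{for all small $r>0$}.
\end{equation}
Then, for every $\bb\in\Q^m$ and for almost every $\bb\in\R^m$,
\[\hm^f\big(\PP^c\big)=\begin{dcases}
0&\text{if $\sum_{k=1}^\infty\gamma_k(f)<\infty$},\\
\infty&\text{if $\sum_{k=1}^\infty\gamma_k(f)=\infty$}.
\end{dcases}\]
The divergence part holds for every $\bb\in\R^m$. If $\alpha_1=\cdots=\alpha_m$, then any $C_0>n$ is admissible.
\end{thm}

The null set of shifts may depend on $\psi$ and $f$. The homogeneous case $\bb=0$ is included. Thus Dirichlet's theorem in primes obeys the law of the {\em inhomogeneous} problem in integers. For power functions the series takes a simple form, which agrees with that of Theorem \ref{t:KK} when the weights are equal.

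\begin{cor}\label{c:power}
Let $0<c<n$, $a=\lceil c\rceil$ and $\beta(c)=\beta_1+\cdots+\beta_{a-1}+(c-a+1)\beta_a$. For every rational and almost every real $\bb$, the measure $\hm^{mn-c}(\PP^c)$ is $0$ or $\infty$ according as
\[\sum_{t=1}^\infty t^{\beta(c)-2}\psi(t)^{-1-\alpha_1c}\]
converges or diverges. The Hausdorff dimension of $\PP^c$ is the same for all $\bb\in\R^m$.
\end{cor}

Here the convergence part is the difficult one. It rests on an estimate at a single scale. Let $0<\epsilon_1\le\cdots\le\epsilon_m\le1/4$ and $Q_1,\dots,Q_n\ge3$, and put
\[N=Q_1\cdots Q_n,\qquad K=N\epsilon_1\cdots\epsilon_m.\]
Let $E(\bb)$ be the set of $A\in[0,1]^{mn}$ for which no prime vector satisfies
\begin{equation}\label{eq:box}
\|A_i\bq+b_i\|_\Z<\epsilon_i\quad(1\le i\le m),\qquad|q_j|<Q_j\quad(1\le j\le n).
\end{equation}
We write $\lm$ for Lebesgue measure and use the symbols $\ll$, $\gg$, $\asymp$ in the usual sense.

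\begin{thm}\label{t:hole}
Fix $0<\kappa\le1$. There is a constant $C_1=C_1(m,n,\kappa)$ such that, if $\min_jQ_j\ge N^\kappa$ and $K\ge(\log N)^{C_1}$, then
\[\lm\big(E(\bb)\big)\ll\frac1K\quad\text{for each fixed $\bb\in\Q^m$},\qaq\int_{[0,1]^m}\lm\big(E(\bb)\big)\,d\bb\ll\frac1K.\]
If $\epsilon_1=\cdots=\epsilon_m$, then any fixed $C_1>n$ is admissible.
\end{thm}

\begin{rem}
On average, \eqref{eq:box} has $\asymp K(\log N)^{-n}$ prime solutions, so the exponent $n$ cannot be lowered. The order $1/K$ is also best possible. For instance, let $m=n=1$, $b=0$ and $\epsilon\le1/8$. Then $E(0)$ contains every $x\in[0,1]$ within $1/(4gN)$ of a reduced fraction whose denominator $g\le1/(2\epsilon)$ is divisible by $4$. Hence, if $p(x,\epsilon)$ denotes the least prime with $\|px\|_\Z<\epsilon$, then for fixed $\eta>0$,
\[\lm\{x\in[0,1]:p(x,\epsilon)\ge K/\epsilon\}\asymp1/K\quad\text{uniformly for }K\ge\big(\log(1/\epsilon)\big)^{1+\eta}.\]
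\end{rem}

\begin{rem}
For integer solutions and a random shift, the bound $1/K$ is just Chebyshev's inequality (compare \cite{Ath15}). For primes, that argument gives only $(\log N)^n/K$. We remove the logarithms in two steps. When $K$ is a power of $\log N$, we use high moments in the manner of Gallagher \cite{Gal76}. These are available through the theory of linear equations in primes \cite{GT10}, in the quantitative form due to Leng \cite{Leng}. Its error terms are too weak for larger $K$, which is the range that matters for Hausdorff measure. The main new step reduces large $K$ to small $K$. We show that a matrix with no prime solution and no local obstruction has many preimages, under a family of Hecke-type endomorphisms of the torus, which are exceptional at the small scale. A large sieve inequality then supplies the factor $1/K$.
\end{rem}

\begin{rem}
For an individual irrational shift, we prove the convergence part only under the stronger assumption $\sum_k\gamma_k(f)(\log t_k)^n<\infty$ (Proposition \ref{p:every}). Condition \eqref{eq:gap} excludes Lebesgue measure. The implied constants in Theorem \ref{t:hole} are ineffective, because Siegel's theorem is used.
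\end{rem}

Section \ref{s:Hausdorff} recalls the mass transference principle that we need. Section \ref{s:primes} shows that almost all short progressions without local obstructions contain prime vectors. In Section \ref{s:geometry} we find such progressions among the solutions of \eqref{eq:box}, and in Section \ref{s:hole} we prove Theorem \ref{t:hole}. The two halves of Theorem \ref{t:main} occupy Sections \ref{s:conv} and \ref{s:div}.

\section{Hausdorff measure and content}\label{s:Hausdorff}

A {\em dimension function} is a continuous non-decreasing function $f$ on $[0,\infty)$ with $f(0)=0$. For $E\subset\R^D$ and $0<\eta\le\infty$, let $\hm^f_\eta(E)$ be the infimum of $\sum_if(\operatorname{diam}B_i)$ over all countable covers of $E$ by balls of diameter at most $\eta$. The {\em Hausdorff $f$-measure} of $E$ is $\hm^f(E)=\lim_{\eta\to0}\hm^f_\eta(E)$, and its {\em Hausdorff $f$-content} is $\hc^f(E)$. We write $\hm^s$ when $f(r)=r^s$. If $E$ carries a probability measure $\mu$ with $\mu(B)\le Cf(\operatorname{diam}B)$ for all balls $B$, then $\hc^f(E)\ge1/C$.

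We use the mass transference principle of Koivusalo and Rams, in the version for measures due to Zhong, as it is formulated in \cite{He25}.

\begin{thm}[\cite{KR21,Zh21}]\label{t:mtp}
Let $f$ be a dimension function with $f(r)/r^D$ non-increasing. Let $B_k\subset[0,1]^D$ be balls whose radii tend to $0$ and whose limsup set has full Lebesgue measure. If $E_k\subset B_k$ are open sets with $\hc^f(E_k)\gg\lm(B_k)$, then $\hm^f(\limsup E_k)=\hm^f([0,1]^D)$.
\end{thm}

\section{Primes in short progressions}\label{s:primes}

In Sections \ref{s:primes}--\ref{s:hole} we assume that $N$ is large and $Q_j\ge N^\kappa$ for all $j$. Implied constants may depend on $m,n,\kappa$ and on any parameter declared to be fixed. The letters $p$ and $\ell$ denote primes. Put
\[L=\log N\qaq z=\exp\big((\log L)^2\big).\]
A quantity is {\em negligible} if it is $O(L^{-B})$ for every fixed $B$. For example, $z^{-c}$ is negligible for fixed $c>0$. Let $\cm_k$ be the set of integer $n\times k$ matrices whose entries in row $j$ have absolute value at most $Q_j$, so that $\#\cm_k\asymp N^k$.

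A vector in $\Z^n$ is {\em $y$-rough} if none of its coordinates is divisible by a prime $p\le y$. An affine map $\Phi:\Z^k\to\Z^n$ is {\em $y$-admissible} if, for each $p\le y$, some value of $\Phi$ has no coordinate divisible by $p$. A {\em box} with sides $H_1,\dots,H_k$ is the set $\cx=\prod_i\{1,\dots,H_i\}$.

\begin{lem}\label{l:sieve}
Fix $k$. There is $c_1=c_1(k,n)\in(0,1)$ such that, if $\cx$ is a box with shortest side $H$, $2\le y\le H^{c_1}$ and $\Phi$ is $y$-admissible, then $\Phi(\bh)$ is $y$-rough for $\gg\#\cx(\log y)^{-n}$ points $\bh\in\cx$.
\end{lem}
\begin{proof}
The proportion of classes $\bh$ modulo $p$ to be removed is at most $\min(n/p,1-p^{-k})$. For $r\le H$, each class modulo $r$ contains $\#\cx r^{-k}(1+O(r/H))$ points of $\cx$. So the remainders up to level $H^{1/4}$ sum to $O(\#\cx H^{-1/2})$. The claim follows from the fundamental lemma of the sieve \cite[Chapter 6]{FI10}.
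\end{proof}

For most progressions we can sieve up to $z$, which is far beyond their length. The proof uses a random sieve of the kind studied in \cite{BFT23}.

\begin{lem}\label{l:rough}
Fix $k\ge1$ and $c,C>0$, and let $\cx\subset\Z^k$ be a box with sides in $[L^c,L^C]$. For all but a negligible proportion of $(\bq_0,\dots,\bq_k)\in\cm_{k+1}$, the following holds. If $\Phi(\bh)=\bq_0+\sum_{i=1}^kh_i\bq_i$ is $z$-admissible, then $\Phi(\bh)$ is $z$-rough for at least $\#\cx(\log z)^{-8n}$ points $\bh\in\cx$.
\end{lem}
\begin{proof}
Fix $\bq_1,\dots,\bq_k$, and put $y=L^{cc_1}$, $\sigma=(\log z)^{-6n}$ and $\tau=2/(\sigma y)$.

We first work in the model where the residues $q_{0,j}\bmod p$, for $p\le z$ and $1\le j\le n$, are independent and uniform. Reveal those with $p\le y$. If $\Phi$ is $y$-admissible, then $\gg\#\cx(\log z)^{-n}$ points survive, by Lemma \ref{l:sieve}. Next run through the pairs $(p,j)$ with $y<p\le z$ for which $\Phi_j$ is non-constant modulo $p$. At each step, reveal $q_{0,j}\bmod p$ and delete the points with $p\mid\Phi_j(\bh)$. Stop if fewer than $\sigma\#\cx$ points remain. When $\Phi$ is $z$-admissible, the other pairs $(p,j)$ would delete nothing.

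Each step deletes a uniformly chosen one of $p$ sets which partition $\cx$, and each of these sets has at most $2\#\cx/y$ points. So the fraction $Y_{p,j}$ of the current survivors that is deleted is at most $\tau$ and has conditional mean $1/p$. Since $e^u\le1+2u$ on $[0,1]$, the process $\exp\big(\tau^{-1}\sum(Y_{p,j}-2/p)\big)$ is a supermartingale. With probability at least $1-e^{-1/\tau}$ we therefore have
\[\sum Y_{p,j}\le1+2n\sum_{p\le z}\frac1p=2n\log\log z+O(1).\]
In that event $\gg\#\cx(\log z)^{-5n}$ points remain, so the process was never stopped.

Now choose $D=\lceil\sigma^{-1}\log z\rceil$ independent uniform points of $\cx$. Let $\mathcal B$ be the event that $\Phi$ is $z$-admissible but is $z$-rough at none of these points. In the model, $\pr(\mathcal B)\le e^{-1/\tau}+1/z$, which is negligible.

We transfer this to the true distribution of $\bq_0$. Fix the $D$ points. By inclusion--exclusion, $1_{\mathcal B}$ is a signed sum of $2^D$ indicators of events of the form
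\[\bq_0\bmod p\notin S_p\ \text{ for all $p\le z$},\qquad\text{where }\#S_p\le n(D+1)p^{n-1}.\]
Apply the Bonferroni inequalities to such an event, truncated at $J=\lfloor\sqrt L\rfloor$ primes. Its probabilities under the two distributions differ by
\[\ll\frac1{J!}\Big(n(D+1)\sum_{p\le z}\frac1p\Big)^J+z^{O(J)}N^{-\kappa}\ll e^{-\sqrt L}.\]
As $D=(\log L)^{O(1)}$, the true probability of $\mathcal B$ is negligible too. Finally, if $\Phi$ violates the conclusion of the lemma, then $\mathcal B$ has conditional probability at least $1-D(\log z)^{-8n}\ge1/2$.
\end{proof}

To pass from rough vectors to prime vectors, we use the Gowers uniformity of the von Mangoldt function $\Lambda$. Let $\Lambda_w(q)=\prod_{p\le w}\frac p{p-1}1_{p\nmid q}$, and let $U^s[X]$ be the normalized Gowers norm on $[1,X]$.

\begin{thm}[\cite{Leng,TT,KMTT}]\label{t:gowers}
Fix $s\ge2$ and $B>0$. There is $c=c(s)>0$ such that, for $2\le w\le\exp((\log X)^{1/10})$,
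\[\|\Lambda-\Lambda_w\|_{U^s[X]}\ll(\log X)^{-B}+w^{-c}.\]
\end{thm}

For the largest $w$ this is \cite[Theorem 6]{Leng}, which relies on \cite{LSS}, after the Siegel correction is removed by \cite[Theorem 2.5]{TT} and Siegel's theorem. The passage to smaller $w$ is \cite[Lemma 4.5]{KMTT}.

\begin{lem}\label{l:primes}
Fix $k\ge2$ and $C,\eta>0$. Let $\Omega\subset\Z^k\cap[1,L^C]^k$ with $\#\Omega\ge L^{n+\eta}$. For all but a negligible proportion of $M\in\cm_k$, the following holds. If $M\bh$ is $z$-rough for at least $L^{-\eta/8}\#\Omega$ points $\bh\in\Omega$, then $M\bh$ is a prime vector for some $\bh\in\Omega$.
\end{lem}
\begin{proof}
Let $\theta(q)=\log|q|$ if $|q|$ is a prime exceeding $z$, and $\theta(q)=0$ otherwise. Put
\[G(\bq)=\prod_j\Lambda_z(q_j),\qquad F(\bq)=\prod_j\theta(q_j)-G(\bq),\qquad S(M)=\sum_{\bh\in\Omega}F(M\bh).\]
Only primitive $\bh$ contribute to $S(M)$, since $z>L^C$. Let $\E$ be the average over $M\in\cm_k$. We claim that, for fixed $s$,
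\begin{equation}\label{eq:single}
\E\,F(M\bh_0)\prod_{i=1}^sF_i(M\bh_i)\quad\text{is negligible}
\end{equation}
whenever $F_i\in\{F,G\}$ and $\bh_0,\dots,\bh_s\in\Omega$ are primitive with $\bh_i\ne\bh_0$ for $i\ge1$.

Telescope the first factor and expand the others. The rows of $M$ are independent, so it suffices to show that
\[\E_{\by\in\Z^k\cap[-Q_j,Q_j]^k}\,(\theta-\Lambda_z)(\by\cdot\bh_0)\prod_{i=1}^sf_i(\by\cdot\bh_i)\]
is negligible when $|f_i|\ll L$. Restrict all functions to $[-X,X]$, where $X=kL^CQ_j$, and embed this interval in $\Z/P\Z$ with a prime $P\in[10X,20X]$. Expand the condition $\by\in[-Q_j,Q_j]^k$ in additive characters. Together with the change of normalization, this costs a factor $L^{O(1)}$. A character whose frequency is a multiple of $\bh_0$ can be absorbed into the first function without changing its Gowers norms. Any other character is treated as one more bounded factor. None of $\bh_1,\dots,\bh_s$ is proportional to $\bh_0$ modulo $P$. So the generalized von Neumann inequality, with one application of Cauchy--Schwarz for each of the other factors, bounds the average by
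\[L^{O(1)}\|\theta-\Lambda_z\|_{U^{s+2}[X]}.\]
This is negligible by Theorem \ref{t:gowers}, as $\theta$ and $\Lambda$ differ at only $O(X^{1/2})$ points of $[1,X]$. This proves \eqref{eq:single}.

Now fix $r\ge1$ and expand $\E S^{2r}$. The terms in which some point occurs exactly once have negligible total, by \eqref{eq:single}. Any other term involves $u\le r$ distinct points. We have $|F|\ll L^n$, $|F|\le F+2G$ and $G\ll(\log z)^n$. Hence, by \eqref{eq:single} again, such a term is
\[\ll L^{n(2r-u)}\,\E\prod_{\bh}(F+2G)(M\bh)\ll L^{n(2r-u)}(\log z)^{nu},\]
where the product is over its $u$ distinct points. There are $O(\#\Omega^u)$ such terms, so
\[\E S^{2r}\ll\big(\#\Omega\,L^n(\log z)^n\big)^r.\]
A matrix that violates the conclusion has $|S(M)|\ge L^{-\eta/8}\#\Omega$. By Markov's inequality, the proportion of such matrices is $O(L^{-\eta r/2})$, and $r$ is arbitrary.
\end{proof}

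Lemma \ref{l:rough} with $k=1$ and Lemma \ref{l:primes} with $\Omega=\{1\}\times\cx$ give the following.

\begin{cor}\label{c:AP}
For all but a negligible proportion of $(\bq,\bq')\in\cm_2$, if $h\mapsto\bq+h\bq'$ is $z$-admissible, then $\bq+h\bq'$ is a prime vector for some $1\le h\le\lceil L^{n+1}\rceil$.
\end{cor}

\section{Relation to the geometry of numbers}\label{s:geometry}

Let $d=m+n$, assume that $K\ge L$, and let $A$ be uniformly distributed in $[0,1]^{mn}$. We treat two cases together. In the {\em homogeneous case}, $\bb=0$. In the {\em random case}, $\bb$ is uniformly distributed in $[0,1]^m$ and independent of $A$.

Fix a positive even integer $\nu$. A {\em good solution} is a prime vector $\bq\equiv\one=(1,\dots,1)\pmod\nu$ that satisfies \eqref{eq:box}. We will show in both cases that, in the ranges of Theorem \ref{t:hole},
\begin{equation}\label{eq:goal}
\pr(\text{there is no good solution})\ll1/K.
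\end{equation}
This implies Theorem \ref{t:hole}. Indeed, if $\nu\bb\in\Z^m$ and $A'$ is obtained by adding $\bb$ to the first column of $A$, then $A'\bq\equiv A\bq+\bb\pmod{\Z^m}$ whenever $\bq\equiv\one\pmod\nu$.

For $\bx=(\bs,\bq)\in\R^m\times\R^n$, put
\[\|\bx\|=\max\Big\{\max_i\frac{|A_i\bq-s_i|}{\epsilon_i},\ \max_j\frac{|q_j|}{Q_j}\Big\}.\]
We also regard $s_i$, $q_j$ and $\bq$ as functions of $\bx$. With $\zeta=(\bb,0)$, the solutions of \eqref{eq:box} correspond to the points $\bx\in\Z^d$ with $\|\bx-\zeta\|<1$. The unit ball has volume $2^dK$. The linear form $w(\bx)=\bv\cdot\bq-\bu\cdot\bs$, which we denote by $(\bu,\bv)$, has dual norm
\[\|w\|^*=\sum_i\epsilon_i|u_i|+\sum_jQ_j|\bu\cdot A_{*,j}-v_j|.\]

Let $\lambda_1\le\cdots\le\lambda_d$ be the successive minima of $\Z^d$. By the theorems of Minkowski and Mahler \cite[Chapter VIII]{Cas}, we have $\lambda_1\cdots\lambda_d\asymp1/K$, and there is a basis $\bx_1,\dots,\bx_d$ of $\Z^d$, with dual basis $w_1,\dots,w_d$, such that
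\[\|\bx_i\|\asymp\lambda_i\qaq\|w_i\|^*\asymp1/\lambda_i.\]
We choose it as a measurable function of $A$, with signs such that $q_1(\bx_i)\ge0$. Let $\bx_0\in\Z^d$ be the point with $\bx_0\equiv(0,\one)\pmod\nu$ and $0\le w_i(\bx_0-\zeta)<\nu$ for all $i$. Put $H_i=\lfloor c_0/\lambda_i\rfloor$, let $\cx$ be the box with sides $H_1\ge\cdots\ge H_d$, and set
\[\bx(\bh)=\bx_0+\nu(h_1\bx_1+\cdots+h_d\bx_d).\]
The constant $c_0>0$ is fixed so small that, when $H_d\ge1$, we have $2\nu\sum_iH_i\|\bx_i\|\le1/8$. Then
\begin{equation}\label{eq:inside}
\|\bx(\bh)-\zeta\|\le1/8\quad\text{for all }\bh\in\cx.
\end{equation}
For each $1\le h_d\le H_d$, the affine map $(h_1,\dots,h_{d-1})\mapsto\bq(\bx(\bh))$ will be called a {\em layer}.

We will twice use the following bound. If $r,r'$ are coprime integers with $|r|\ge|r'|$, then
\begin{equation}\label{eq:overlap}
\lm\{x\in[0,1]:\|rx\|_\Z\le\phi,\ \|r'x\|_\Z\le\phi\}\ll\phi(\phi+1/|r|).
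\end{equation}
Indeed, such an $x$ lies within $\phi/|r|$ of a fraction $i/r$ with $\|r'i/r\|_\Z\le2\phi$.

\begin{lem}\label{l:geometry}
There are $c_2=c_2(m,n,\kappa)>0$ and an event $\cg$ of probability $1-O(1/K)$ on which
\begin{enumerate}
\item $H_d\ge1$, and hence $\#\cx\asymp K$;
\item $H_{d-1}\ge K^{c_2}$;
\item $\gg H_d(\log K)^{-2}$ of the layers are $z$-admissible.
\end{enumerate}
\end{lem}
\begin{proof}
A nonzero integer form with $\bu=0$ has dual norm at least $N^\kappa$. For $H\ge1$ and $\bu\in\Z^m\setminus\{0\}$, let $\pi_H(\bu)$ be the probability that $\|(\bu,\bv)\|^*\le H$ for some $\bv\in\Z^n$. Then $\pi_H(\bu)\ll H^n/N$, and $\pi_H(\bu)=0$ unless $|u_i|\le H/\epsilon_i$ for all $i$. Among the nonzero $\bu$ in this range, $O(H^mN/(Kr))$ are divisible by a given $r\ge1$. So, for every function $\xi\ge0$,
\begin{equation}\label{eq:first}
\sum_{\bu\ne0}\pi_H(\bu)\sum_{r\mid\bu}\xi(r)\ll\frac{H^d}K\sum_{r\ge1}\frac{\xi(r)}r.
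\end{equation}

(1) Take $\xi$ supported at $1$. We see that, outside an event of probability $O(1/K)$, the number $H_d$ exceeds any prescribed constant.

(2) If (2) fails, then there are two independent integer forms $w=(\bu,\bv)$ and $w'=(\bu',\bv')$ of dual norm at most $H\asymp K^{c_2}$. Since $K\le N$ and $c_2$ is small, $\bu$ and $\bu'$ are nonzero. Non-parallel $\bu,\bu'$ give independent events, and so they contribute $O(H^{2d}/K^2)$.

Otherwise, write $\bu=r\bu_0$ and $\bu'=r'\bu_0$ with $\bu_0\in\Z^m$ and $r,r'$ coprime. Let $J$ be the power of $2$ with $J\le\max(|r|,|r'|)<2J$. Then $J\le HN/K$, and for given $J$ there are $O(JH^mN/K)$ triples $(\bu_0,r,r')$. The form $r'w-rw'=(0,r'\bv-r\bv')$ is nonzero and has dual norm at most $4JH$, so $1/J\le4H/Q_j$ for some $j$. By \eqref{eq:overlap}, a given triple therefore occurs with probability
\[\ll\prod_{j=1}^n\frac H{Q_j}\Big(\frac H{Q_j}+\frac1J\Big)\ll\frac{H^n}N\Big(\frac{H^n}N+\frac H{JN^\kappa}\Big).\]
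The sum over all triples is
\[\ll\frac{H^d}K\Big(\frac{H^{n+1}}K+\frac{HL}{N^\kappa}\Big).\]
Both contributions are $O(1/K)$ if $c_2$ is small enough.

(3) Write $w_d=(\bu,\bv)$ and $\omega_0=w_d(\bx_0)$. On the layer indexed by $h_d$, the form $w_d$ takes the value $\omega=\omega_0+\nu h_d$. Let $g$ be the product of the primes $p\le z$ with $p\nmid\nu$ and $p\mid\bu$. We claim that the layer is $z$-admissible if $\gcd(\omega,g)=1$.

Primes dividing $\nu$ cause no obstruction, as $\bq\equiv\one\pmod\nu$. If $p\nmid\nu$, then $p$ is odd, and the points $\bx(\bh)$ with $h_1,\dots,h_{d-1}\in\Z$ cover the hyperplane $w_d=\omega$ modulo $p$. If $p\nmid\bu$, then every $\bq$ modulo $p$ occurs on this hyperplane. If $p\mid\bu$, then $p\nmid\bv$ and $p\nmid\omega$, so $\bv\cdot\bq\equiv\omega$ has a solution with no zero coordinate. This proves the claim.

It remains to count the values $\omega$ coprime to $g$. Note that $\log z\le(\log K)^2$, and put $\nu_0=\gcd(\omega_0,\nu)$. If $\bu=0$, then $H_d\gg N^\kappa$, and Lemma \ref{l:sieve} applied to $h_d\mapsto\omega/\nu_0$ gives $\gg H_d/\log z$ such values. So let $\bu\ne0$, and let $H$ be the power of $2$ with $H\le H_d<2H$. Then $\|w_d\|^*\ll H\ll K$, and by the proof of (1) we may assume that $H$ is large.

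In the homogeneous case, $0\le\omega_0<\nu$. The values of $\omega$ include $\nu_0p$ for each prime $2\nu<p\le H$ with $p\equiv\omega_0/\nu_0\pmod{\nu/\nu_0}$. There are at least $2c'H/\log H$ such primes, for some fixed $c'>0$. So (3) holds unless $\bu$ is divisible by at least $c'H/\log H$ primes up to $H$. Apply \eqref{eq:first} with $\xi$ the indicator function of the divisors of $\prod_{p\le H}p$. The exceptional event has probability $\ll2^{-c'H/\log H}H^d(\log H)/K$, and the sum over $H$ is $O(1/K)$.

In the random case, $\omega_0=\lceil-\bu\cdot\bb\rceil+i$ with $0\le i<\nu$. Given $A$, the integer $\lceil-\bu\cdot\bb\rceil$ is uniformly distributed modulo $g$. Put $\rho=\varphi(g)/g\gg1/\log z$. The theorem of Montgomery and Vaughan \cite{MV86} states that, for fixed $r$,
\[\frac1g\sum_{x\bmod g}\Big(\sum_{h=1}^H1_{\gcd(x+h,g)=1}-\rho H\Big)^{2r}\ll(\rho H)^r+\rho H.\]
Take $r=d+1$ and recall that $\nu$ is invertible modulo $g$. Given $A$, at least $\rho H/2$ values of $\omega$ are then coprime to $g$, except with probability $O((\rho H)^{-d-1})$. Let $\xi$ be the multiplicative function supported on squarefree integers with $\xi(p)=(1-1/p)^{-d-1}-1$. Then $\rho^{-d-1}\le\sum_{r\mid\bu}\xi(r)$ and $\sum_r\xi(r)/r<\infty$. By \eqref{eq:first}, the exceptional event has probability $O(1/(HK))$, and the sum over $H$ is again $O(1/K)$.
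\end{proof}

\section{Proof of Theorem \ref{t:hole}}\label{s:hole}

\subsection{Large volumes}\label{ss:large}
Put
\[K_0=L^{(n+2)d},\qquad y=K_0^5,\qquad R=\frac K{2^mK_0}.\]
Choose $C_1$ so large that $K\ge L^{C_1}$ implies $R\ge L^3$ and $y\le K^{c_1c_2}$, where $c_1=c_1(d-1,n)$. We prove \eqref{eq:goal} for $K\ge L^{C_1}$.

In the homogeneous case, put $\bA=A$ and $\tq=\bq$. In the random case, put $\bA=(A,\bb)$ and $\tq=(\bq,1)$. Thus $\bA$ is a uniform point of a torus, with rows $\ba_1,\dots,\ba_m$, and $A\bq+\bb=\bA\tq$.

We call $(\bs,\bq)\in\Z^d$ a {\em seed} if $\bq$ is $y$-rough and $\bq\equiv\one\pmod\nu$. In the homogeneous case we also require that
\begin{equation}\label{eq:seed}
\gcd(s_1,q_1,\dots,q_n)=1\qaq q_1>\nu L^{-n-2}Q_1.
\end{equation}

\begin{lem}\label{l:seeds}
On $\cg$, at least $R$ of the points $\bx(\bh)$, $\bh\in\cx$, are seeds.
\end{lem}
\begin{proof}
By Lemmas \ref{l:geometry} and \ref{l:sieve}, the vector $\bq(\bx(\bh))$ is $y$-rough for a proportion $\gg L^{-2}(\log L)^{-n}$ of $\cx$. Since $R\le KL^{-3}$, it suffices to show, in the homogeneous case, that \eqref{eq:seed} removes only a proportion $O(L^{-3})$ of $\cx$ from these points.

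The form $q_1=\sum_iq_1(\bx_i)w_i$ has dual norm $Q_1$, so $q_1(\bx_i)H_i\gg Q_1$ for some $i$. By our choice of signs, $q_1(\bx(\bh))\ge h_iq_1(\bx_i)$. Hence the second condition in \eqref{eq:seed} fails only if $h_i\ll L^{-n-2}H_i$, as required.

If $\bq$ is $y$-rough and the first condition fails, then $s_1$ and $q_1$ have a common prime factor $p>y$. Fix $h_d$. The forms $s_1$ and $q_1$ are independent modulo every prime, so they cannot both vanish modulo $p$ on all of $\bx_1,\dots,\bx_{d-1}$. In particular, $(r,r')=(s_1(\bx_i),q_1(\bx_i))\ne(0,0)$ for some $i<d$. There are $O(L)$ primes $p>y$ that divide both $r$ and $r'$. Each of them accounts for a proportion at most $2/y$ of the layer, because one of the two forms is non-constant modulo $p$ on it.

For the other primes, consider the nonzero linear form $\Delta=rq_1-r's_1$. It is constant along $\bx_i$ and is $O(N^2)$ on our points. The layer lies in a hyperplane $w_d=\omega$ with $\omega>0$, so $\Delta$ is not identically zero there. Hence $\Delta$ vanishes on a proportion at most $1/H_{d-1}\le1/y$ of the layer. On a line in the direction $\bx_i$ with $\Delta\ne0$, the prime $p$ must be one of the $O(L)$ prime factors of $\Delta$, and each of these accounts for a proportion at most $2/y$ of the line. The total proportion is $O(L/y)$.
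\end{proof}

We compare \eqref{eq:box} with the {\em reduced system}, which has the same $Q_j$ and
\[\epsilon_1'=\frac{\epsilon_1}{2R},\qquad\epsilon_i'=\frac{\epsilon_i}2\quad(2\le i\le m).\]
Thus $N\epsilon_1'\cdots\epsilon_m'=K_0$. Denote its norm by $\|\cdot\|'$. Let $\ce$ be the set of points $\bA$ of the torus for which some seed $\bx$ satisfies $\|\bx-\zeta\|'\le1/2$, but the reduced system has no good solution.

\begin{lem}\label{l:base}
We have $\pr(\ce)\ll K_0^{-3}$.
\end{lem}
\begin{proof}
Let $\bA\in\ce$, with seed $\bx=(\bs,\bq)$. By Minkowski's theorem, there is a nonzero $\bx'=(\bs',\bq')\in\nu\Z^d$ with $\|\bx'\|'\le\nu L^{-n-2}$. Necessarily $\bq'\ne0$. The vectors $\bq+h\bq'$ with $1\le h\le\lceil L^{n+1}\rceil$ solve the reduced system and are congruent to $\one$ modulo $\nu$. So none of them is a prime vector.

Since $\bq$ is $y$-rough, this progression is $z$-admissible unless some prime $y<p\le z$ divides both $q_j$ and $q_j'$ for some $j$. That happens for a proportion $O(1/y)$ of $\cm_2$. By Corollary \ref{c:AP}, the pair $(\bq,\bq')$ therefore belongs to a fixed set of $O(N^2/y)$ pairs.

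We claim that a given pair arises with probability $O(K_0^2/N^2)$. In the random case, or if $\bq$ and $\bq'$ are linearly independent, the vectors $A\bq+\bb$ and $A\bq'$ are independent and uniform modulo $\Z^m$, and the claim follows. Otherwise, write $\bq=r\bq_0$ and $\bq'=r'\bq_0$ with $\bq_0\in\Z^n$ and $r,r'$ coprime. By \eqref{eq:seed}, the vector $(s_1,\bq)$ is primitive and $|q_1'|<q_1$. So $(s_1',\bq')$ is not a multiple of $(s_1,\bq)$, and
\[1\le|r's_1-rs_1'|\le(|r|+|r'|)\epsilon_1'.\]
As $\epsilon_1'\le\epsilon_i'$, the bound \eqref{eq:overlap} gives probability $O(\epsilon_i'^2)$ for the $i$th row. This proves the claim, and hence $\pr(\ce)\ll K_0^2/y$.
\end{proof}

Choose a prime $\ell\in[R/2,R]$ uniformly at random, and then choose $\bk=(k_2,\dots,k_m)$ uniformly in $\{0,\dots,\ell-1\}^{m-1}$. Note that a nonzero integer of size $N^{O(1)}$ is divisible by $\ell$ with probability $O(L^2/R)$. Define an endomorphism of the torus by
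\[T(\ba_1,\dots,\ba_m)=(\ell\ba_1,\ \ba_2+k_2\ba_1,\ \dots,\ \ba_m+k_m\ba_1).\]
For a function $F$ on the torus, let $\ct F(\bA)$ be the expected value of $F(\bA')$, where $\bA'$ is a uniformly chosen preimage of $\bA$ under the random map $T$.

\begin{lem}\label{l:large}
We have $\|\ct1_\ce-\pr(\ce)\|_2^2\ll L^2R^{-1}\pr(\ce)+N^{-3}$.
\end{lem}
\begin{proof}
Let $F=1_\ce$. For a frequency $\Xi$ with rows $\xi_1,\dots,\xi_m$, we have $\widehat{\ct F}(\Xi)=\E\,\widehat F(T^*\Xi)$, where
\[T^*\Xi=(\ell\xi_1+k_2\xi_2+\cdots+k_m\xi_m,\ \xi_2,\ \dots,\ \xi_m).\]
The map $T^*$ is injective. By the Cauchy--Schwarz inequality,
\[\|\ct F-\pr(\ce)\|_2^2\le\sum_{\Xi\ne0}|\widehat F(\Xi)|^2\,\pr\big(\xi_1\equiv k_2\xi_2+\cdots+k_m\xi_m\bmod\ell\big).\]
If $\ell\nmid\Xi$, then the congruence holds for at most a proportion $1/\ell$ of the vectors $\bk$. So the last probability is $O(L^2/R)$ for $0<|\Xi|\le N^5$.

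In the unit cube, the boundary of $\ce$ is contained in $O(N^2)$ hyperplanes. Hence $\|F(\cdot+\by)-F\|_2^2\ll N^2|\by|$. Averaging over $|\by|\le N^{-5}$ and using Parseval's identity, we get $\sum_{|\Xi|>N^5}|\widehat F(\Xi)|^2\ll N^{-3}$.
\end{proof}

\begin{lem}\label{l:lift}
If $\bA\in\cg$ has no good solution, then $\ct1_\ce(\bA)\gg L^{-2}$.
\end{lem}
\begin{proof}
The preimages $\bA'$ of $\bA$ are given by
\[\ba_1'=(\ba_1+\bj)/\ell,\qquad\ba_i'=\ba_i-k_i\ba_1'\quad(2\le i\le m),\]
where $\bj$ runs over the integer vectors modulo $\ell$. Since $\ell\epsilon_1'\le\epsilon_1/2\le\epsilon_i/2$, a solution of the reduced system for $\bA'$ solves \eqref{eq:box} for $\bA$. So the reduced system for $\bA'$ has no good solution.

Let $\mathcal S$ be a set of $\lfloor R\rfloor$ seeds given by Lemma \ref{l:seeds}, and let $Z$ be the number of $(\bs,\bq)\in\mathcal S$ with
\begin{equation}\label{eq:cong}
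s_1+\bj\cdot\tq\equiv0\pmod\ell.
\end{equation}
For such a seed, put $s_1'=(s_1+\bj\cdot\tq)/\ell$ and $s_i'=s_i-k_is_1'$ for $i\ge2$. Then $(\bs',\bq)$ is a seed. By \eqref{eq:inside},
\[|\ba_1'\cdot\tq-s_1'|\le\frac{\epsilon_1}{8\ell}\le\frac{\epsilon_1'}2\qaq|\ba_i'\cdot\tq-s_i'|\le\frac{\epsilon_i+\epsilon_1}8\le\frac{\epsilon_i'}2\quad(i\ge2).\]
Thus $Z>0$ implies that $\bA'\in\ce$.

The vectors $(s_1,\tq)$ attached to the points of $\mathcal S$ are primitive. So, for given $\ell$, the congruence \eqref{eq:cong} has probability at most $1/\ell$, with equality unless $\ell\mid\tq$. Hence $\E Z\asymp1$.

These vectors are distinct, since $\bq$ determines $\bs$ by \eqref{eq:inside}. No two are opposite, since $q_1>0$ in the homogeneous case and the last coordinate is $1$ in the random case. So any two of them are linearly independent, and they remain so modulo $\ell$ except with probability $O(L^2/R)$. When they are independent modulo $\ell$, the two congruences \eqref{eq:cong} are either independent or inconsistent. Therefore
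\[\E Z^2\ll1+R^2\Big(\frac1{R^2}+\frac{L^2}R\cdot\frac1R\Big)\ll L^2,\]
and $\pr(Z>0)\ge(\E Z)^2/\E Z^2\gg L^{-2}$.
\end{proof}

By Lemmas \ref{l:base}--\ref{l:lift} and Chebyshev's inequality,
\[\pr(\cg\text{ holds and there is no good solution})\ll L^4\Big(\frac{L^2}{RK_0^3}+\frac1{N^3}\Big)\ll\frac1K.\]
Together with Lemma \ref{l:geometry}, this proves \eqref{eq:goal} for $K\ge L^{C_1}$.

\subsection{Small volumes}
It remains to prove \eqref{eq:goal} when $\epsilon_1=\cdots=\epsilon_m$ and $L^{n+\eta}\le K\le L^{C_1}$, where $\eta>0$ is fixed and $C_1$ is as in Section \ref{ss:large}. We work on $\cg$, where $\|w_i\|^*\ll K$ for all $i$. Let
\[M=\big(\bq(\bx_1),\dots,\bq(\bx_d)\big)\in\cm_d.\]
Put $\tilde M=M$ and $k=d$ in the homogeneous case. Put $\tilde M=(\bq(\bx_0),M)$ and $k=d+1$ in the random case.

\begin{lem}\label{l:density}
On $\cg$, the matrix $\tilde M$ takes each value in $\cm_k$ with probability at most $L^{O(1)}N^{-k}$.
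\end{lem}
\begin{proof}
Suppose that $M$ arises from a matrix $A^0$, with basis $\Gamma=(\bx_1,\dots,\bx_d)$. The map $M:\Z^d\to\Z^n$ is onto. Its kernel has the basis $\mathbf r_i=\Gamma^{-1}(\be_i,0)$, $1\le i\le m$, and $|\mathbf r_i|\ll K/\epsilon_1$. The real vectors $\by_j=\Gamma^{-1}(A^0\be_j,\be_j)$ satisfy $M\by_j=\be_j$ and $|\by_j|\ll K/Q_j$.

If the same $M$ arises from $A$, then each row $\ba$ of $A$ satisfies $|\ba M-\mathbf c|\le\epsilon_1$ for some $\mathbf c\in\Z^d$. The $m$ integers $\mathbf c\cdot\mathbf r_i$ are $O(K)$, and they determine $\mathbf c$ modulo the lattice spanned by the rows of $M$. Moreover, $|a_j-\mathbf c\cdot\by_j|\ll K\epsilon_1/Q_j$. So $\ba$ lies, modulo $\Z^n$, in a set of measure $O(K^d\epsilon_1^n/N)$. As $\epsilon_1^m=K/N$, the matrix $M$ arises with probability $O(K^{md+n}N^{-d})$. In the random case, given $A$, each value of $\bq(\bx_0)$ has probability $O(K/N)$.
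\end{proof}

Thus any fixed set containing a negligible proportion of $\cm_k$ is hit by $\tilde M$ with negligible probability. There are only $L^{O(1)}$ possibilities for the sides $H_i$, for the index $h_d$, and, in the homogeneous case, for the integers $w_i(\bx_0)\in[0,\nu)$. We take a union bound over them.

Once they are fixed, the coefficients of the layer, namely
\[\big(\bq(\bx_0+\nu h_d\bx_d),\ \nu\bq(\bx_1),\dots,\nu\bq(\bx_{d-1})\big)\in\cm_d,\]
determine $\tilde M$ up to $O(N^{k-d})$ choices. So, outside an event of negligible probability, the conclusion of Lemma \ref{l:rough} holds for every layer. By Lemma \ref{l:geometry}, the vector $\bq(\bx(\bh))$ is then $z$-rough for a proportion at least $(\log L)^{-O(1)}$ of $\cx$.

These vectors are the images under $\tilde M$ of a set $\Omega$ of $\asymp K$ points. In the homogeneous case $\Omega=(w_i(\bx_0))_{i=1}^d+\nu\cx$, and in the random case $\Omega=\{1\}\times\nu\cx$. By Lemma \ref{l:primes} with $\eta/2$ in place of $\eta$, one of them is a prime vector, except with negligible probability. Since $K\le L^{C_1}$, this proves \eqref{eq:goal} and completes the proof of Theorem \ref{t:hole}.\qed

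\section{Convergence part of Theorem \ref{t:main}}\label{s:conv}

Assume that $\sum_k\gamma_k(f)<\infty$. Let $C_0$ be any number exceeding an admissible $C_1$ in Theorem \ref{t:hole} for $\kappa=\beta_n$. For large $k$, let $E_k(\bb)$ be the set $E(\bb)$ with parameters
\[\epsilon_i=\tfrac12\,2^{-(k+1)\alpha_i}\qaq Q_j=t_k^{\min(\beta_j,\beta_a)},\]
and let $E_k'(\bb)$ be the same set with $2\epsilon_i$ in place of $\epsilon_i$.

Suppose that \eqref{eq:system} has no prime solution at time $t$, and that $2^{-k-1}<\psi(t)\le2^{-k}$. Then $t\ge t_k$, and so $A\in E_k'(\bb)$. Hence
\[\PP^c\subset\limsup_{k\to\infty}E_k'(\bb).\]
Changing each entry of $A$ by at most $\delta_k/(4n)$ changes each $A_i\bq$ with $|q_j|<Q_j$ by at most $2^{-k\alpha_1}/4\le\epsilon_i$. So the $\delta_k/(4n)$-neighborhood of $E_k'(\bb)$ in the unit cube lies in $E_k(\bb)$. It follows that $E_k'(\bb)$ can be covered by $O(\lm(E_k(\bb))\delta_k^{-mn})$ balls of diameter $\delta_k$. Therefore $\hm^f(\PP^c)=0$ as soon as
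\begin{equation}\label{eq:sum}
\sum_k\lm\big(E_k(\bb)\big)\frac{f(\delta_k)}{\delta_k^{mn}}<\infty.
\end{equation}

For our parameters, $N\le t_k$ and $Q_j\ge N^{\beta_n}$. By \eqref{eq:gamma} and \eqref{eq:gap},
\[K\asymp\frac1{\gamma_k(f)}\cdot\frac{f(\delta_k)}{\delta_k^{mn}}\gg\big(\log(1/\delta_k)\big)^{C_0}\gg(\log N)^{C_0}.\]
So Theorem \ref{t:hole} applies for all large $k$. For rational $\bb$, the $k$th term of \eqref{eq:sum} is $O(\gamma_k(f))$. The same bound holds for its integral over $\bb\in[0,1]^m$, so \eqref{eq:sum} also holds for almost every $\bb$. This proves the convergence part.

For an arbitrary shift, the second moment gives a weaker statement.

\begin{prop}\label{p:every}
Let $f$ be a dimension function satisfying \eqref{eq:f}. If $\sum_k\gamma_k(f)(\log t_k)^n<\infty$, then $\hm^f(\PP^c)=0$ for every $\bb\in\R^m$.
\end{prop}
\begin{proof}
By \eqref{eq:sum}, it suffices to show that $\lm(E(\bb))\ll(\log N)^n/K$, and we may assume that $K\ge1$. Consider the prime vectors with $Q_j/2<q_j<Q_j$. When $n\ge2$, discard those whose coordinates are all equal. There remain $\gg N(\log N)^{-n}$ vectors, and each solves \eqref{eq:box} with probability $2^mK/N$.

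For $n\ge2$, no two of these vectors are parallel, so the events are pairwise independent. For $n=1$, two distinct primes both satisfy the $i$th inequality with probability $4\epsilon_i^2+O(\epsilon_i/N)=4\epsilon_i^2(1+O(1/K))$. In either case Chebyshev's inequality gives the required bound.
\end{proof}

\section{Divergence part of Theorem \ref{t:main}}\label{s:div}

Assume that $\sum_k\gamma_k(f)=\infty$, and let $\bb\in\R^m$ be arbitrary. We follow the strategy of \cite{KK22,He25}. When $\bb\in\Z^m$, we add a congruence condition modulo $4$.

Let $\sigma>0$ be a small constant. Let $\cu_k$ be the set of $\bu\in\Z^m$ with
\[u_1>\tfrac12\sigma2^{k\alpha_1},\qquad|u_i|\le\sigma2^{k\alpha_i}\quad(1\le i\le m),\qquad\|\bu\cdot\bb\|_\Z\ge\tfrac12\max_i\|b_i\|_\Z.\]
If the maximum is attained at $i$, then at least one of $\bu$ and $\bu+\be_i$ satisfies the last condition. So $\#\cu_k\asymp2^k$ for large $k$. From now on, $k$ is large and lies in a residue class modulo $\lceil1/\alpha_1\rceil$ along which the series diverges. The sets $\cu_k$ are then disjoint.

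Put $\mu_1=4$ if $\bb\in\Z^m$ and $\mu_1=1$ otherwise, and put $\mu_j=1$ for $j\ge2$. Define
\[S(\bu,\phi)=\{\by\in\R^m:|\bu\cdot\by-v|<\phi\text{ for some $v\in\Z$ with }\gcd(\bu,v)=1\}\]
and, for $\bu\in\cu_k$,
\[W_\bu=\big\{A:A_{*,j}\in S(\mu_j\bu,\sigma t_k^{-\beta_j})\text{ for }1\le j\le n\big\}.\]

\begin{lem}\label{l:obstruction}
If $\sigma$ is small enough, then every $A\in[0,1]^{mn}$ that lies in infinitely many $W_\bu$ belongs to $\PP^c$.
\end{lem}
\begin{proof}
Let $A\in W_\bu$ with $\bu\in\cu_k$, and let $v_1,\dots,v_n$ be the corresponding integers. Suppose that $\bq$ solves \eqref{eq:system} with $t=2t_k$. Since $\psi(t)\le2^{-k}$, taking the inner product with $\bu$ gives
\[\|v_1q_1/\mu_1+\bu\cdot\bb\|_\Z\le(m+2n)\sigma.\]
If $\bb\notin\Z^m$, this contradicts the definition of $\cu_k$. If $\bb\in\Z^m$, then $v_1$ is odd, so $4\mid q_1$ and $\bq$ is not a prime vector.
\end{proof}

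\subsection{A limsup set of full Lebesgue measure}
Put
\[\delta_{k,j}=2^{-k\alpha_1}t_k^{-\beta_j},\qquad\Pi_k(r)=\prod_{j=1}^n\max(r,\delta_{k,j}),\qquad G_k=\frac{f(\delta_k)}{\delta_k^{mn}}\Pi_k(\delta_k).\]
Then $\delta_k=\delta_{k,a}$ and $\gamma_k(f)=2^{k(1+n\alpha_1)}G_k$. By \eqref{eq:f}, the function $f(r)r^{-mn}\Pi_k(r)$ is non-increasing for $r\le\delta_k$ and non-decreasing for $r\ge\delta_k$. So
\begin{equation}\label{eq:min}
f(r)r^{-mn}\Pi_k(r)\ge G_k\quad\text{for all }r>0.
\end{equation}
Let $r_k$ be the largest $r\le2^{-k\alpha_1}$ with $\Pi_k(r)\le G_k$. It exists and is at least $\delta_k$, by \eqref{eq:gap}. Put $\phi_{k,j}=\sigma2^{k\alpha_1}\max(r_k,\delta_{k,j})\le\sigma$. Then $2^k\prod_j\phi_{k,j}$ equals $\sigma^n\gamma_k(f)$ or $\sigma^n2^k$, so
\begin{equation}\label{eq:diverge}
\sum_k2^k\prod_{j=1}^n\phi_{k,j}=\infty.
\end{equation}
For $\bu\in\cu_k$, let
\[V_\bu=\big\{A\in[0,1]^{mn}:A_{*,j}\in S(\mu_j\bu,\phi_{k,j})\text{ for }1\le j\le n\big\}.\]

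\begin{lem}\label{l:full}
Almost every $A\in[0,1]^{mn}$ lies in infinitely many $V_\bu$.
\end{lem}
\begin{proof}
Write $\bu=g\bu_0$ with $g\ge1$ and $\bu_0$ primitive. The set $S(\bu,\phi)$ is the preimage, under $\by\mapsto\bu_0\cdot\by$, of the intervals of radius $\phi/g$ about the reduced fractions with denominator $g$. So it has measure $2\phi\varphi(g)/g$ in the unit cube. The mean of $u_1/\varphi(u_1)$ over $\cu_k$ is bounded. By Jensen's inequality,
\[\sum_{\bu\in\cu_k}\lm(V_\bu)\asymp2^k\prod_j\phi_{k,j}.\]
For distinct $\bu,\bu'$ with positive first coordinates, $S(\bu,\phi)\cap S(\bu',\phi')$ has measure $O(\phi\phi')$ in the unit cube. This follows from independence if $\bu$ and $\bu'$ are not parallel, and from the overlap estimate of Duffin and Schaeffer \cite{DS41} if they are. Hence, by \eqref{eq:diverge}, for fixed $k_0$ the functions
\[Z_J=\Big(\sum_{k_0\le k\le J}\sum_{\bu\in\cu_k}\lm(V_\bu)\Big)^{-1}\sum_{k_0\le k\le J}\sum_{\bu\in\cu_k}1_{V_\bu}\]
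are bounded in $L^2$ as $J\to\infty$.

The Fourier coefficients of the normalized indicator function of $S(\bu,\phi)$ vanish off $\Z\bu_0$. At $h\bu_0\ne0$ they are at most $|h|/\varphi(g)$ in absolute value, by the usual bound for Ramanujan sums. So the coefficient at any fixed nonzero frequency tends to $0$ as $|\bu|\to\infty$. It follows that $Z_J\to1$ weakly in $L^2$. Since $Z_J$ vanishes outside $\bigcup_{k\ge k_0}\bigcup_{\bu\in\cu_k}V_\bu$, this union has full measure for every $k_0$.
\end{proof}

\subsection{Completing the proofs}
Let $\bu\in\cu_k$, so that $|\bu|\asymp2^{k\alpha_1}$. In the $j$th column, the sets $W_\bu$ and $V_\bu$ are defined by slabs about the same hyperplanes. The slabs coincide if $\delta_{k,j}\ge r_k$. Otherwise their widths are $\asymp\delta_{k,j}$ and $\asymp r_k$, respectively. So every point of $V_\bu$ lies within $O(r_k)$ of a rectangular box contained in $W_\bu$, with $n$ sides $\asymp\min(r_k,\delta_{k,j})$, $1\le j\le n$, and $mn-n$ sides equal to $r_k$.

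Cover $V_\bu$ by finitely many open balls $B$ of radius $\asymp r_k$, each containing such a box, and discard those not contained in the unit cube. By Lemma \ref{l:full}, the limsup set of all these balls has full Lebesgue measure.

The uniform probability measure on the box gives a ball of diameter $r\le r_k$ the mass
\[\ll\Big(\frac r{r_k}\Big)^{mn}\frac{\Pi_k(r_k)}{\Pi_k(r)}\le\Big(\frac r{r_k}\Big)^{mn}\frac{G_k}{\Pi_k(r)}\le\frac{f(r)}{r_k^{mn}},\]
by \eqref{eq:min}. The final bound also holds for $r>r_k$, since $f(r)\ge f(r_k)\ge r_k^{mn}$. Therefore
\[\hc^f(B\cap W_\bu)\gg r_k^{mn}\asymp\lm(B).\]
Theorem \ref{t:mtp} and Lemma \ref{l:obstruction} now give $\hm^f(\PP^c)=\hm^f([0,1]^{mn})=\infty$. This completes the proof of Theorem \ref{t:main}.\qed

\begin{proof}[Proof of Corollary \ref{c:power}]
For $f(r)=r^{mn-c}$, we have $\gamma_k(f)=2^{k(1+\alpha_1c)}t_k^{\beta(c)-1}$. Since $\beta(c)<1$,
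\[\sum_k\gamma_k(f)\asymp\int_1^\infty t^{\beta(c)-2}\sum_{k:\,t_k<t}2^{k(1+\alpha_1c)}\,dt.\]
For almost all large $t$, the inner sum is $\asymp\psi(t)^{-1-\alpha_1c}$. So the first assertion follows from Theorem \ref{t:main} and the monotonicity of $\psi$.

The function $\beta(c)$ is strictly increasing. Hence convergence at $c$ implies the hypothesis of Proposition \ref{p:every} at every smaller positive value of $c$. Together with the divergence part, this shows that, for every $\bb$, the dimension is $mn-c^*$. Here $c^*$ is the supremum of the $c\in(0,n)$ for which the series converges, or $0$ if there are none. When $c^*=n$, the lower bound is trivial for $m=1$, and for $m\ge2$ it follows from the divergence part with $f(r)=r^{mn-n}$.
\end{proof}

\end{document}
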